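\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\nH}{\nabla_{\mathrm H}}
\newcommand{\dimE}{\dim_{\mathrm E}}
\newcommand{\Ca}{C^{1,\alpha}_{\mathrm H}}

\title[Lacunary series and unrectifiable surfaces]{Lacunary series and unrectifiable surfaces in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Magnani and Mirmina that, for $0\le\alpha<1$, every noncommutative Carnot group contains Euclidean unrectifiable $\Ca$ co-horizontal surfaces of every admissible codimension. The defining function is written down as a lacunary series of dilates of one smooth function. Neither a Lusin-type theorem for gradients nor a Whitney extension is needed. In a group of step $s$ and topological dimension $q$, our surface of codimension $k$ has Euclidean Hausdorff dimension at least $q-k+1-\frac{1+\alpha}{s}$. This is their bound when $s=2$, and it is larger when $s\ge3$. A volume estimate shows that it is optimal for hypersurfaces in every step.
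\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Franchi, Serapioni and Serra Cassano \cite{FSSC01}, rectifiability in Carnot groups has been modelled on the level sets of functions whose horizontal gradient is continuous and nonzero. No derivative is required in the remaining directions, and such a level set can be a Euclidean fractal. The first example was the following.

\begin{theorem}[Kirchheim and Serra Cassano, \cite{KSC}]
The first Heisenberg group contains a $C^1_{\mathrm H}$ hypersurface of Euclidean Hausdorff dimension $5/2$.
\end{theorem}

Arvila \cite{Arvila} treated the higher Heisenberg groups. Magnani and Mirmina \cite[Theorem~1.2]{MM} then proved that every noncommutative Carnot group contains, for all $0\le\alpha<1$ and $1\le k\le m$, a $\Ca$ co-horizontal surface $S$ of codimension $k$ with
\begin{equation}\label{eq:MM}
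\dimE S\ge q-k+\frac{1-\alpha}{2}.
\end{equation}
Here $q$ and $m$ are the dimensions of the Lie algebra and of its first layer, and $\dimE$ is Euclidean Hausdorff dimension. The surfaces are those of Definition~\ref{def:surface}.

Our purpose is to give a simpler proof of this theorem. The argument yields the following stronger form at no extra cost.

\begin{theorem}\label{thm:main}
Let $\G$ be a Carnot group of step $s\ge2$, let $1\le k\le m$, and let $0\le\alpha\le1$ satisfy $1+\alpha<s$. Then $\G$ contains a closed $\Ca$ co-horizontal surface $S$ of codimension $k$ such that
\[
\dimE S\ge q-k+1-\frac{1+\alpha}{s}.
\]
In particular, $S$ satisfies \eqref{eq:MM} and is not Euclidean $(q-k)$-rectifiable.
\end{theorem}

The condition $1+\alpha<s$ excludes only the pair $s=2$, $\alpha=1$, so all the cases of \cite[Theorem~1.2]{MM} are covered.

Let us compare the two proofs. The one in \cite{MM} follows the scheme of \cite{KSC} and has three ingredients. Balogh's quantitative form \cite{Balogh} of Alberti's theorem on prescribed gradients \cite{Alberti} provides a hypersurface with a large characteristic set. An adaptation of a construction of Rajala provides a function of one variable with large level sets, whose modulus of continuity absorbs the logarithmic loss in Balogh's theorem. These two objects define a function on a compact set, to which a Whitney extension theorem for Carnot groups is applied.

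We replace all three by a formula valid on the whole group. Our hypersurface is
\begin{equation}\label{eq:intro}
x_1=W(x),\qquad W(x)=\sum_{n\ge n_0}2^{-n}\lambda_n^{-1-\alpha}\,u(\delta_{\lambda_n}x),\qquad \lambda_n=2^{n^2/s}.
\end{equation}
The function $u$ is smooth, has bounded left-invariant derivatives, and oscillates along every line parallel to the last coordinate axis. The obvious candidate $\sin x_q$ has unbounded horizontal gradient, but a sum of left translates of one bump function works (Lemma~\ref{lem:u}). By scaling, the $n$-th term of \eqref{eq:intro} has $\Ca$ norm $O(2^{-n})$, which settles the regularity. On each of the lines, $W$ is a Weierstrass-type function of exponent $\frac{1+\alpha}{s}$, and the intermediate value theorem produces large Cantor sets in its level sets (Lemma~\ref{lem:level}).

Several ideas come from earlier work. From \cite{KSC,MM} we keep the form $x_1=W(x)$ of the equation and the estimate of the dimension by slicing along lines. As in \cite{MM}, we reach higher codimension by intersecting with coordinate hyperplanes. Summing bumps over a net, and then over scales, is the method of Assouad's embedding theorem \cite{Assouad}. Multiscale sums of this type appear in the Heisenberg group, for other purposes, in \cite{NY,Tao}. The use of frequencies with $\lambda_{n+1}/\lambda_n\to\infty$ and $\log\lambda_{n+1}/\log\lambda_n\to1$ goes back to Besicovitch and Ursell \cite{BU}; see Bara\'nski \cite{Baranski} for general results on the graphs of such series. Lemma~\ref{lem:level} is a variant for level sets, in which the profile may change from term to term, and we prove it in full.

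For hypersurfaces, the exponent in Theorem~\ref{thm:main} cannot be improved.

\begin{theorem}\label{thm:upper}
Let $\G$ have step $s\ge2$, let $0\le\alpha\le1$, and let $S\subset\G$ be a $\Ca$ hypersurface. Then each point of $S$ has a neighborhood in $S$ of finite Euclidean measure $\HH^{q-\frac{1+\alpha}{s}}$. If $\alpha=0$, then $\HH^{q-\frac1s}(S)=0$.
\end{theorem}

The case $s=2$ is proved in \cite[Section~5]{MM}, and for $\alpha=0$ the bound on the dimension follows from \cite{BTW}. As in \cite{MM}, we use the Euclidean H\"older continuity of the defining function and the flow of a transversal horizontal field. A volume count takes the place of their study of the implicit function. The two theorems together answer, for hypersurfaces, the question on higher step raised in the introduction of \cite{MM}.

\begin{cor}
For $s\ge2$ and $0\le\alpha\le1$, the largest Euclidean Hausdorff dimension of a $\Ca$ hypersurface in a Carnot group of step $s$ is $q-\frac{1+\alpha}{s}$.
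\end{cor}

When $s=2$ and $\alpha=1$, the maximum is attained by the hyperplane $x_1=0$. We make no claim of optimality for $k>1$.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:construction}, with the one-variable lemma postponed to Section~\ref{sec:level}. Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:upper} and is not needed for Theorem~\ref{thm:main}.

\section{Preliminaries}

The basic facts below can be found in \cite{BLU,FS}. A Carnot group $\G$ of step $s$ is a connected, simply connected Lie group with Lie algebra $V_1\oplus\cdots\oplus V_s$, where $[V_1,V_i]=V_{i+1}$, $V_s\ne\{0\}$ and $V_{s+1}=\{0\}$. We assume that $\G$ is noncommutative, that is, $s\ge2$. Fix a basis $X_1,\dots,X_q$ of left-invariant vector fields, with $X_i\in V_{d_i}$ and $d_1\le\dots\le d_q$. Thus $X_1,\dots,X_m$ span $V_1$, and $m<q$.

Exponential coordinates identify $\G$ with $\R^q$, with standard basis $e_1,\dots,e_q$ and Euclidean norm $|\cdot|$. The integral curves of $X_i$ are $t\mapsto x\cdot(te_i)$. The dilations $\delta_\lambda x=(\lambda^{d_1}x_1,\dots,\lambda^{d_q}x_q)$ satisfy
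\begin{equation}\label{eq:scaling}
X_i(v\circ\delta_\lambda)=\lambda^{d_i}(X_iv)\circ\delta_\lambda .
\end{equation}
The matrix $(X_ix_j)_{i,j\le m}$ is the identity. We write $e=e_q$ and call the sets $x+\R e$ \emph{vertical lines}. Since $X_q\in V_s$ is central,
\begin{equation}\label{eq:central}
x\cdot(te)=(te)\cdot x=x+te,\qquad \delta_\lambda(x+te)=\delta_\lambda x+\lambda^ste,\qquad X_q=\partial_{x_q}.
\end{equation}

Let $d$ be the Carnot--Carath\'eodory distance for which $X_1,\dots,X_m$ are orthonormal, and let $B(x,r)$ be its open balls. This distance is geodesic and left-invariant, and $d(\delta_\lambda x,\delta_\lambda y)=\lambda d(x,y)$. It induces the Euclidean topology, and its balls are relatively compact. The horizontal gradient is $\nH v=(X_1v,\dots,X_mv)$. By the definition of $d$, a smooth function with bounded horizontal gradient is $d$-Lipschitz.

The next two definitions agree with those of \cite{MM}, because all homogeneous distances are bi-Lipschitz equivalent.

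\begin{defn}
A continuous function $f$ on an open set $\Omega\subset\G$ is of class $C^1_{\mathrm H}=C^{1,0}_{\mathrm H}$ if the derivatives $X_1f,\dots,X_mf$ exist at every point and are continuous. For $0<\alpha\le1$, it is of class $\Ca$ if moreover $\nH f$ is $\alpha$-H\"older on $\Omega$ with respect to $d$.
\end{defn}

\begin{defn}\label{def:surface}
A set $S\subset\G$ is a \emph{$\Ca$ co-horizontal surface of codimension $k$} if, near each of its points, it is the zero set of a map $f=(f_1,\dots,f_k)$ with $\Ca$ components whose horizontal gradients are linearly independent at every point. For $k=1$ we speak of a \emph{$\Ca$ hypersurface}.
\end{defn}

All Hausdorff measures $\HH^\sigma$ are Euclidean. A Euclidean $j$-rectifiable set is covered, up to an $\HH^j$-null set, by countably many Lipschitz images of $\R^j$, so its dimension is at most $j$. We use two textbook lower bounds for dimension.

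\begin{lemma}[Mass distribution principle, {\cite[Section~4.1]{Falconer}}]\label{lem:mass}
Suppose that a compact set $F\subset\R$ carries a Borel probability measure $\mu$ with $\mu(J)\le C|J|^\sigma$ for all sufficiently short intervals $J$. Then $\dimE F\ge\sigma$.
\end{lemma}

\begin{lemma}[Slicing, {\cite[Theorem~7.7]{Mattila}}]\label{lem:slicing}
Let $A\subset\R^j\times\R$ and $A_z=\{t:(z,t)\in A\}$. For $0<\sigma\le1$,
\[
\int^*_{\R^j}\HH^\sigma(A_z)\,dz\le C_{j,\sigma}\,\HH^{j+\sigma}(A).
\]
Hence, if $\dimE A_z\ge\beta>0$ for all $z$ in a nonempty open set, then $\dimE A\ge j+\beta$.
\end{lemma}

\section{Unrectifiable surfaces from a lacunary series}\label{sec:construction}

We first construct the function $u$. We place bumps in periodic vertical columns. Every vertical line passes through some column but meets only boundedly many, so a long enough period leaves a gap on every line.

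\begin{lemma}\label{lem:u}
There is a smooth function $u\colon\G\to\R$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u$ and each of its derivatives $X_{i_1}\cdots X_{i_l}u$, $1\le i_1,\dots,i_l\le q$, are bounded;
\item for every $x\in\G$, the function $t\mapsto u(x+te)$ is $1$-periodic and takes both values $1$ and $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(x,y)$ be the $d$-distance between the vertical lines through $x$ and $y$. By \eqref{eq:central}, vertical translations are isometries, so
\[
\rho(x,y)=\inf_{t}d(x,y+te)=\inf_t d(x+te,y).
\]
Choose a maximal set $P\subset\G$ such that $\rho(p,p')\ge1$ for distinct $p,p'\in P$, and put
\[
P_x=\{p\in P:\rho(p,x)<3\}.
\]
By compactness and left invariance, there is an integer $N$ such that every ball of radius $3$ is covered by $N$ balls of radius $1/2$. The points of $P_x$ can be moved vertically into $B(x,3)$, and the moved points are at mutual distance at least $1$. Hence $P_x$ has at most $N$ elements.

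Fix a nonnegative $\eta\in C^\infty_c(B(0,2))$ with $\eta=2$ on $B(0,1)$. Let $D$ be the Euclidean diameter of $B(0,2)$, let $L=(N+1)D$, and define
\[
\theta(x)=\sum_{p\in P}\,\sum_{j\in\Z}\eta(p^{-1}x+jLe).
\]
Within distance $1$ of the vertical line through $x$, only the points $p\in P_x$ contribute. Since $L>D$, the terms with the same $p$ have disjoint supports. Thus the sum is locally finite, and each point lies in at most $N$ supports. By \eqref{eq:central} every term is a left translate of $\eta$, so
\[
|X_{i_1}\cdots X_{i_l}\theta|\le N\sup|X_{i_1}\cdots X_{i_l}\eta|\qquad\text{for all } l\ge0.
\]

Now fix $x$ and consider the $L$-periodic function $t\mapsto\theta(x+te)$. By the maximality of $P$, there are $p\in P$ and $t\in\R$ with $d(p,x+te)<1$, and then $\theta(x+te)\ge2$. On the other hand, each $p\in P_x$ contributes only on a subset of $[0,L]$ of measure at most $D$. As $ND<L$, the function vanishes somewhere. By continuity it takes both values $0$ and $2$. In view of \eqref{eq:scaling} and \eqref{eq:central}, the function $u=\theta\circ\delta_{L^{1/s}}-1$ satisfies (i) and (ii).
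\end{proof}

The second ingredient concerns functions of one variable. For $0<\gamma<1$, set
\begin{equation}\label{eq:scales}
\ell_n=2^{-n^2},\qquad a_n=2^{-n}\ell_n^{\gamma}.
\end{equation}

\begin{lemma}\label{lem:level}
Let $0<\gamma<1$ and $K\ge1$, and let $n_0$ be large enough in terms of $\gamma$ and $K$. For $n\ge n_0$, let $v_n\colon\R\to[-K,K]$ be a $K$-Lipschitz, $1$-periodic function that takes both values $1$ and $-1$. Then, whenever $|c|\le a_{n_0}$,
\[
\dimE\Big\{t\in\R:\sum_{n\ge n_0}a_nv_n(t/\ell_n)=c\Big\}\ge1-\gamma.
\]
\end{lemma}

The proof is given in Section~\ref{sec:level}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma=\frac{1+\alpha}{s}\in(0,1)$ in \eqref{eq:scales} and set $\lambda_n=\ell_n^{-1/s}\ge1$, so that
\[
a_n\lambda_n\le a_n\lambda_n^{1+\alpha}=2^{-n}.
\]
Let $u$ be given by Lemma~\ref{lem:u}. Its horizontal gradient is bounded and $d$-Lipschitz, hence $\alpha$-H\"older. So there is $K\ge1$ such that
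\[
|u|,\ |X_qu|,\ |\nH u|\le K,\qquad |\nH u(x)-\nH u(y)|\le K\,d(x,y)^\alpha .
\]
Fix $n_0$ as in Lemma~\ref{lem:level} and so large that $K2^{1-n_0}<1$. Define
\[
W=\sum_{n\ge n_0}u_n,\qquad u_n=a_n\,u\circ\delta_{\lambda_n}.
\]

We have $|u_n|\le K2^{-n}$ and, by \eqref{eq:scaling},
\[
|\nH u_n|\le K2^{-n},\qquad |\nH u_n(x)-\nH u_n(y)|\le K2^{-n}d(x,y)^\alpha .
\]
The series and its horizontal derivatives converge uniformly, so we may differentiate term by term along the integral curves of $X_1,\dots,X_m$. Thus $W$ is of class $\Ca$ on $\G$, and $|\nH W|<1$. Let
\[
f(x)=\big(x_1-W(x),\,x_2,\dots,x_k\big),\qquad S=f^{-1}(0),
\]
where only the first component is present if $k=1$. The matrix $(X_jf_i)_{i,j\le k}$ is triangular, with determinant $1-X_1W>0$. Therefore $S$ is a closed $\Ca$ co-horizontal surface of codimension $k$.

It remains to estimate its dimension. The set $S$ lies in the orthogonal sum $Z\oplus\R e$, where
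\[
Z=\{z\in\R^q: z_q=0\text{ and }z_i=0\text{ for }2\le i\le k\}
\]
has dimension $q-k$, because $k\le m<q$. For $z\in Z$, put $v_n(t)=u(\delta_{\lambda_n}z+te)$. By Lemma~\ref{lem:u}(ii) and the choice of $K$, these functions satisfy the hypotheses of Lemma~\ref{lem:level}. Since $\lambda_n^s=1/\ell_n$, formula \eqref{eq:central} gives
\[
z+te\in S\quad\Longleftrightarrow\quad\sum_{n\ge n_0}a_nv_n(t/\ell_n)=z_1 .
\]
Hence the slice of $S$ over $z$ has dimension at least $1-\gamma$ whenever $|z_1|<a_{n_0}$. Lemma~\ref{lem:slicing} yields $\dimE S\ge q-k+1-\gamma$. This number exceeds $q-k$, so $S$ is not $(q-k)$-rectifiable. Finally, \eqref{eq:MM} follows from $s\ge2$.
\end{proof}

\begin{remark}
The proof also applies to higher intrinsic regularity. Let $l\ge1$ be an integer with $l+\alpha<s$, and take $\gamma=\frac{l+\alpha}{s}$, so that $a_n\lambda_n^{l+\alpha}=2^{-n}$. Every left-invariant derivative of $u_n$ of homogeneous degree at most $l$ then has supremum and $\alpha$-H\"older constant $O(2^{-n})$. Thus $S$ is of class $(l,\alpha)$ in the sense of Idu and Maiale \cite{IM}, while $\dimE S\ge q-k+1-\gamma>q-k$. They observe in \cite[Section~5.4]{IM} that surfaces of class $(l,\alpha)$ are Euclidean $C^1$ submanifolds when $l\ge s$, and ask whether this condition is needed in higher step. Our example shows that the conclusion fails for $l=s-1$ and every $\alpha<1$.
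\end{remark}

\section{Upper bound in arbitrary step}\label{sec:upper}

We need the first-order case of the stratified Taylor inequality of Folland and Stein \cite{FS}, whose short proof we include. Write $x^1=(x_1,\dots,x_m)$.

\begin{lemma}\label{lem:taylor}
Let $T=d(x,y)$, and let $f$ be of class $C^1_{\mathrm H}$ in a neighborhood of $\{z:d(x,z)\le T\}$. Then
\[
|f(y)-f(x)-\langle\nH f(x),y^1-x^1\rangle|\le T\sup_{d(x,z)\le T}|\nH f(z)-\nH f(x)|.
\]
\end{lemma}

\begin{proof}
Join $x$ to $y$ by a geodesic $\zeta\colon[0,T]\to\G$, with $\dot\zeta=\sum_{i\le m}h_iX_i(\zeta)$ and $|h|=1$ almost everywhere. The estimate follows from the identities
\[
f(y)-f(x)=\int_0^T\langle\nH f(\zeta(t)),h(t)\rangle\,dt,\qquad y^1-x^1=\int_0^Th(t)\,dt .
\]
For smooth $f$ the first is the chain rule, and the second is the first applied to $x_1,\dots,x_m$. For general $f$, take standard mollifiers $\varphi_\varepsilon$ and the smooth functions $f_\varepsilon(z)=\int\varphi_\varepsilon(p)f(p\cdot z)\,dp$. By left invariance, $f_\varepsilon\to f$ and $\nH f_\varepsilon\to\nH f$ uniformly along $\zeta$, so the first identity passes to the limit.
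\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\gamma=\frac{1+\alpha}{s}\le1$. Fix $x_0\in S$ and a defining function $f\colon\Omega\to\R$ near $x_0$. After reordering $X_1,\dots,X_m$, multiplying $f$ by a constant and shrinking $\Omega$, we have $X_1f\ge1$ on $\Omega$.

The map $\Phi(w,t)=w\cdot(te_1)$ is a diffeomorphism of $\{w_1=0\}\times\R$ onto $\G$, with inverse $x\mapsto(x\cdot(-x_1e_1),x_1)$. Choose a compact box $R$ such that $U=\Phi(R)\subset\Omega$ is a neighborhood of $x_0$. On $R$ we have $\partial_t(f\circ\Phi)\ge1$, and the Jacobian of $\Phi$ is bounded. Fubini's theorem gives
\begin{equation}\label{eq:volume}
\mathcal L^q(\{y\in U:|f(y)|\le\tau\})\le C\tau\qquad\text{for all }\tau>0.
\end{equation}

Let $U'$ be a compact neighborhood of $x_0$ in the interior of $U$, and let $\omega$ be the modulus of continuity of $\nH f$ on $U$ with respect to $d$. We combine Lemma~\ref{lem:taylor} with the standard inequality $d(x,y)\le C|x-y|^{1/s}$, valid on compact sets \cite{BLU}. For small $r$, $x\in U'$ and $|y-x|\le r$, we obtain $y\in U$ and
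\begin{equation}\label{eq:holder}
|f(y)-f(x)|\le\tau(r),\qquad\text{where }\ \tau(r)=Cr+Cr^{1/s}\omega(Cr^{1/s}).
\end{equation}
As $r\to0$ we have $\tau(r)=O(r^\gamma)$, and $\tau(r)=o(r^\gamma)$ if $\alpha=0$.

Take a maximal family of disjoint Euclidean balls of radius $r$ centered in $S\cap U'$, and let $N_r$ be their number. By \eqref{eq:holder}, $|f|\le\tau(r)$ on these balls, so \eqref{eq:volume} gives $N_rr^q\le C\tau(r)$. The concentric balls of radius $2r$ cover $S\cap U'$. Consequently
\[
\HH^{q-\gamma}(S\cap U')\le C\liminf_{r\to0}N_rr^{q-\gamma}\le C\liminf_{r\to0}\frac{\tau(r)}{r^\gamma}.
\]
The right-hand side is finite, and it is zero if $\alpha=0$. Countably many sets $U'$ cover $S$, which completes the proof.
\end{proof}

\begin{remark}
If $s=2$ and $\alpha=1$, then \eqref{eq:holder} shows that $f\circ\Phi$ is Lipschitz on a small box. Since $\partial_t(f\circ\Phi)\ge1$, any two of its zeros $(w,t)$ and $(w',t')$ in this box satisfy $|t-t'|\le C|w-w'|$. This recovers the Euclidean rectifiability of $C^{1,1}_{\mathrm H}$ hypersurfaces in step $2$, proved in \cite[Corollary~5.5]{MM}. By Theorem~\ref{thm:main}, that statement fails in every Carnot group of step at least $3$.
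\end{remark}

\section{Lacunary series with large level sets}\label{sec:level}

Near a zero of one partial sum, that sum is smaller than the amplitude of the next term. The next partial sum therefore has a zero in each period of that term. We iterate this observation.

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Let $b_n=a_n/\ell_n=2^{(1-\gamma)n^2-n}$. Since $b_{n+1}/b_n\to\infty$, we may require that $b_{n+1}\ge4Kb_n$ for all $n\ge n_0$. For such $n$, set
\[
M_n=\Big\lfloor\frac{b_{n+1}}{4Kb_n}\Big\rfloor\ge\frac{b_{n+1}}{8Kb_n},\qquad
g_n(t)=-c+\sum_{n_0\le j<n}a_jv_j(t/\ell_j).
\]
The Lipschitz constant of $g_{n+1}$ is at most $K(b_{n_0}+\dots+b_n)\le2Kb_n$.

Call a closed interval \emph{$n$-good} if it has length $\ell_n$ and $|g_n|\le a_n$ on it. We claim that every $n$-good interval $I$ contains $M_n$ intervals that are $(n+1)$-good and at mutual distance at least $\ell_{n+1}$.

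Indeed, $g_{n+1}-g_n$ takes both values $\pm a_n$ on $I$, so $g_{n+1}$ has a zero in $I$. Choose a closed interval $I'\subset I$ that contains this zero and has length
\[
|I'|=\frac{a_{n+1}}{2Kb_n}\le\frac{a_n}{b_n}=\ell_n .
\]
The Lipschitz bound gives $|g_{n+1}|\le a_{n+1}$ on $I'$. Moreover $|I'|\ge2M_n\ell_{n+1}$, so $I'$ contains $2M_n$ consecutive intervals of length $\ell_{n+1}$. Keeping every other one proves the claim.

Since $|c|\le a_{n_0}$, the interval $[0,\ell_{n_0}]$ is $n_0$-good. Starting from it, the claim produces nested families $\mathcal I_n$ of $n$-good intervals at mutual distance at least $\ell_n$, with
\[
\#\mathcal I_n=M_{n_0}\cdots M_{n-1}\ge\frac{b_n}{(8K)^nb_{n_0}}=\frac{2^{(1-\gamma)n^2}}{(16K)^nb_{n_0}}.
\]
On the compact set $F=\bigcap_n\bigcup_{I\in\mathcal I_n}I$ we have $|g_n|\le a_n\to0$, so $F$ lies in the level set of the statement.

Let $\mu$ be the probability measure on $F$ that, for every $n$, gives the same mass to all intervals of $\mathcal I_n$. Fix $0<\sigma<1-\gamma$. An interval $J$ with $\ell_{n+1}\le|J|<\ell_n$, where $n\ge n_0$, meets at most one interval of $\mathcal I_n$. Hence
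\[
\frac{\mu(J)}{|J|^\sigma}\le b_{n_0}(16K)^n\,2^{\sigma(n+1)^2-(1-\gamma)n^2},
\]
and the right-hand side is bounded in $n$. Lemma~\ref{lem:mass} gives $\dimE F\ge\sigma$, and we let $\sigma$ tend to $1-\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alberti}
G.~Alberti, A Lusin type theorem for gradients, \emph{J. Funct. Anal.} 100 (1991), 110--118.

\bibitem{Arvila}
M.~Arvila, \emph{Dimension comparison and H-regular surfaces in Heisenberg groups}, Master's thesis, University of Jyv\"askyl\"a, 2024.

\bibitem{Assouad}
P.~Assouad, Plongements lipschitziens dans $\R^n$, \emph{Bull. Soc. Math. France} 111 (1983), 429--448.

\bibitem{Balogh}
Z.~M.~Balogh, Size of characteristic sets and functions with prescribed gradient, \emph{J. Reine Angew. Math.} 564 (2003), 63--83.

\bibitem{BTW}
Z.~M.~Balogh, J.~T.~Tyson and B.~Warhurst, Sub-Riemannian vs.\ Euclidean dimension comparison and fractal geometry on Carnot groups, \emph{Adv. Math.} 220 (2009), 560--619.

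\bibitem{Baranski}
K.~Bara\'nski, On the dimension of graphs of Weierstrass-type functions with rapidly growing frequencies, \emph{Nonlinearity} 25 (2012), 193--209.

\bibitem{BU}
A.~S.~Besicovitch and H.~D.~Ursell, Sets of fractional dimensions (V): On dimensional numbers of some continuous curves, \emph{J. London Math. Soc.} 12 (1937), 18--25.

\bibitem{BLU}
A.~Bonfiglioli, E.~Lanconelli and F.~Uguzzoni, \emph{Stratified Lie Groups and Potential Theory for their Sub-Laplacians}, Springer, 2007.

\bibitem{Falconer}
K.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{FS}
G.~B.~Folland and E.~M.~Stein, \emph{Hardy Spaces on Homogeneous Groups}, Princeton University Press, 1982.

\bibitem{FSSC01}
B.~Franchi, R.~Serapioni and F.~Serra Cassano, Rectifiability and perimeter in the Heisenberg group, \emph{Math. Ann.} 321 (2001), 479--531.

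\bibitem{IM}
K.~O.~Idu and F.~P.~Maiale, $C^{m,\alpha}$-rectifiability in Carnot groups, arXiv:2611.30960, 2026.

\bibitem{KSC}
B.~Kirchheim and F.~Serra Cassano, Rectifiability and parameterization of intrinsic regular surfaces in the Heisenberg group, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 3 (2004), 871--896.

\bibitem{MM}
V.~Magnani and J.~Mirmina, Unrectifiable surfaces with intrinsic regularity in Carnot groups, arXiv:2610.15851, 2026.

\bibitem{Mattila}
P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{NY}
A.~Naor and R.~Young, Foliated corona decompositions, \emph{Acta Math.} 229 (2022), 55--200.

\bibitem{Tao}
T.~Tao, Embedding the Heisenberg group into a bounded-dimensional Euclidean space with optimal distortion, \emph{Rev. Mat. Iberoam.} 37 (2021), 1--44.

\end{thebibliography}

\end{document}
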